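\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\rar}{\rightarrow}
\newcommand{\lar}{\longrightarrow}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\demo}{\noindent{\bf Proof. }}

\begin{document}

\title{Irreducible free divisors of linear type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Irreducible free divisors in the projective plane whose gradient ideal is of linear type are shown
to exist in every degree $d\geq 5$, by means of explicit equations with integer coefficients.
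This settles a problem posed by Simis and Toh\v aneanu.
In odd degree the construction starts from a plane tree, and the number of curves it produces grows
exponentially with the degree.
In even degree it produces rational curves, each invariant under a quadratic vector field.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\K$ be an algebraically closed field of characteristic zero, and let $F\in R:=\K[x,y,z]$ be a reduced form
of degree $d\geq 2$. Write $J_F=\langle F_x,F_y,F_z\rangle$ for its {\em gradient ideal}.
The curve $V(F)\subset\PP^2$ is a {\em free divisor} in the sense of Saito (\cite{Sa80}) exactly when $J_F$ is
perfect of codimension $2$. In that case the syzygies of $F_x,F_y,F_z$ form a free module on two generators.
Their degrees $d_1\leq d_2$ are called the {\em exponents}, and $d_1+d_2=d-1$.

A free divisor $V(F)$ is said to be of {\em linear type} if the natural surjection from the symmetric algebra of
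$J_F$ to its Rees algebra is an isomorphism. This happens if and only if $J_F$ is a complete intersection locally
at its minimal primes (\cite[Proposition 1.6]{ST}). Over $\C$ it means that every singular point of the curve is
weighted homogeneous (see \cite[Remark 4.7]{DSe}, and \cite{ABM} for a pointwise criterion).

Free line arrangements have both properties. For irreducible curves the two properties pull in opposite directions.
Freeness forces the total Tjurina number to be at least $\frac34(d-1)^2$, so the curve must be highly singular,
and the large singular points that are easy to write down tend not to be weighted homogeneous.
After the Cayley sextics of \cite{Si}, Simis and Toh\v aneanu found irreducible free curves of every degree
$d\geq 5$, and showed that theirs are of linear type only for $d=5$ (\cite[Proposition 2.2]{ST}).
In the introduction of \cite{ST} they posed the problem of giving explicit irreducible homogeneous free divisors of
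linear type in all degrees $\geq 6$. Their suggested source of examples, the dual hypersurfaces of rational
normal curves, has only even degrees and needs a growing number of variables.

Further families of irreducible free curves have appeared since (\cite{Na, DS1, AGLM, ALS}), and every pair of
exponents with $d_1\geq 2$ is realized by a rational cuspidal curve (\cite{DS2}).
However, by a theorem of Dimca (\cite{Di}), a rational cuspidal curve of degree $\geq 6$ with only weighted
homogeneous singularities is never free. We know of no earlier infinite family of irreducible free plane curves that
has been shown to be of linear type.

The purpose of this paper is to solve the problem completely, in three variables.

\begin{mainthm}
Let $d\geq 2$. There is an irreducible free divisor of linear type and degree $d$ in $\PP^2$ if and only if
$d\geq 5$. The following forms define such divisors.
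\begin{enumerate}
\item[{\rm (a)}] For $d=2m+1$ with $m\geq 2$, the form
$$x^{m+2}z^{m-1}-(y-x)^{m+1}\sum_{i=0}^{m}\binom{m+i}{i}x^iy^{m-i}.$$
Its exponents are $(m,m)$. Over $\C$ and for $m\geq 3$, it is one of at least $\frac{1}{m+1}\binom{2m}{m}$
projectively inequivalent irreducible free divisors of linear type with these exponents.
\item[{\rm (b)}] For $d=2n+4$ with $n\geq 1$, the form $F_n$ given by
\begin{align*}
F_0&=z^4+8(x+y)z^3+18(x-y)^2z^2-27(x-y)^4,\\
F_{n+1}&=\frac{W^4}{xy}\,F_n\Bigl(x,\,y,\,(6n+1)\Bigl(x+y-\frac{4(6n+9)xy}{W}\Bigr)\Bigr),
\end{align*}
where $W=z+(6n+9)(x+y)$. It defines a rational curve with exponents $(2,d-3)$.
\end{enumerate}
\end{mainthm}

Part (a) is Theorem~\ref{odd} together with Proposition~\ref{catalan}, and part (b) is Theorem~\ref{even}.
The exponential count bears on the hope, expressed in \cite{ST}, of classifying the irreducible free plane
curves: even under the linear type restriction, a list would have to contain a Catalan number of curves in each
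odd degree $\geq 7$.

The paper has two sections.

The first one recalls the homological tool, which is due to Toh\v aneanu (\cite{To}). A single syzygy of $J_F$ whose
coordinates form a regular sequence gives freeness and the linear type property at once.
The work therefore lies in finding irreducible forms that have such a syzygy.

The second section treats the degrees in turn. After the known case $d\leq 4$, we take up odd degrees.
There the input is a polynomial in one variable with two critical values, that is, a plane tree.
In even degree we start from the syzygy and look for the curve afterwards.
The syzygy comes from a quadratic vector field attached to a hypergeometric equation with tetrahedral monodromy.
A quadratic Cremona transformation shifts the parameters of this equation. It keeps the vector field quadratic and
raises the degree of an invariant curve by $2$.
The proofs in both parities are purely algebraic, apart from the count of trees.
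The section ends with examples and two questions that remain open.

\section{Preliminaries on syzygies and derivations}

Throughout, $F\in R$ is a reduced form of degree $d\geq 2$, and a {\em syzygy} of $J_F$ is a triple
$(\alpha,\beta,\gamma)$ of forms of the same degree with $\alpha F_x+\beta F_y+\gamma F_z=0$.

\subsection{Regular syzygies.}
Call a syzygy of positive degree {\em regular} if its coordinates have no common zero in $\PP^2$, or equivalently
if they form a regular sequence. The next result is one direction of \cite[Theorem 2.1]{To}
(see also \cite[Proposition 1.8]{ST}). We include the short proof.

\begin{prop}\label{criterion}
Suppose that $J_F$ has a regular syzygy of degree $r$, with $1\leq r\leq d-2$.
Then $V(F)$ is a free divisor of linear type, and $J_F$ has the minimal graded free resolution
$$0\rar R(-(d-1+r))\oplus R(-(2d-2-r))\lar R(-(d-1))^3\lar J_F\rar 0.$$
\end{prop}
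\demo
Let $(\alpha,\beta,\gamma)$ be the given syzygy. Then $(F_x,F_y,F_z)$ is a relation on the regular sequence
$\alpha,\beta,\gamma$, so it is a combination of the Koszul relations. In other words, there are forms
$\alpha',\beta',\gamma'$ of degree $d-1-r$ such that $F_x,F_y,F_z$ are the signed $2$-minors of
$$\phi=\begin{pmatrix}\alpha&\alpha'\\ \beta&\beta'\\ \gamma&\gamma'\end{pmatrix}.$$
Since $F$ is reduced, $J_F$ has codimension at least $2$. By the Hilbert--Burch theorem, $J_F$ is perfect of
codimension $2$ with the stated resolution.

The symmetric algebra is thus ${\mathcal S}=R[T_1,T_2,T_3]/\langle (T_1,T_2,T_3)\cdot\phi\rangle$, which is defined by two
equations. The matrix $\phi$ has rank $2$ on ${\mathbb A}^3\setminus V(J_F)$, rank $1$ on the one-dimensional set
$V(J_F)\setminus\{0\}$, and rank $0$ at the origin. The parts of ${\rm Spec}\,{\mathcal S}$ lying over these three
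sets have dimensions $4$, $3$ and $3$.
Hence ${\mathcal S}$ is a complete intersection of dimension $4$. In particular it is unmixed, so none of its
associated primes contains $J_F$.
The kernel of the map from ${\mathcal S}$ to the Rees algebra is annihilated by a power of $J_F$. It is therefore zero.
\qed

\subsection{Syzygies from derivations.}
Let $\theta$ be a derivation of $R$ such that $\theta(x),\theta(y),\theta(z)$ are forms of degree $r$. Suppose that
$\theta(F)=\kappa F$ for some $\kappa\in R$, called the {\em cofactor} of $F$. By the Euler relation,
\begin{equation}\label{syz}
\bigl(d\,\theta(x)-\kappa x,\ \ d\,\theta(y)-\kappa y,\ \ d\,\theta(z)-\kappa z\bigr)
\end{equation}
is a syzygy of $J_F$ of degree $r$. Its regularity can be decided from $\theta$, $\kappa$ and $d$ alone, without
knowing the coefficients of $F$. Related criteria for freeness, phrased in terms of the zeros of $\theta$ on $\PP^2$, are given in
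\cite{DIMSV} and \cite{AF}.

We will use the following standard fact about cofactors.

\begin{lem}\label{factors}
Let $\theta$ be a derivation of a polynomial ring over $\K$, and let $G=\prod_i\ell_i^{k_i}$ be a product of
powers of pairwise non-associated irreducible polynomials. If $\theta(G)=\kappa G$, then $\ell_i$ divides $\theta(\ell_i)$ for
every $i$, and $\kappa=\sum_i k_i\,\theta(\ell_i)/\ell_i$.
\end{lem}
\demo
The formula is the logarithmic derivative of $G$. Only its $i$th term can have a pole along $\ell_i$, and the sum
is a polynomial.
\qed

\section{Irreducible free divisors of every degree}

\subsection{Degree $\leq 4$.}
The lower bound in the Main Theorem is known (\cite[Proposition 2.1]{ST} for $d\leq3$, and \cite{DS1} in general).
It does not involve the linear type property.

\begin{prop}\label{low}
An irreducible free divisor in $\PP^2$ of degree $d\geq 2$ has $d\geq 5$.
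\end{prop}
\demo
The degree of the scheme defined by $J_F$ is the total Tjurina number $\tau$. The Hilbert--Burch resolution gives
$\tau=(d-1)^2-d_1d_2\geq\frac34(d-1)^2$.
At each singular point the Tjurina number is at most the Milnor number, which is at most twice the delta invariant.
Since the curve is irreducible, the genus formula yields $\tau\leq(d-1)(d-2)$. Hence $3(d-1)\leq 4(d-2)$.
\qed

\subsection{Odd degree.}
Fix an integer $m\geq2$, and set $d=2m+1$.

\subsubsection{Admissible binary forms}

\begin{defn}
A form $B\in\K[x,y]$ of degree $2m+1$, different from $y^{2m+1}$, is {\em admissible} if
$B\equiv y^{2m+1}\pmod{x^{m+1}}$ and $B$ has at most $m+1$ distinct linear factors.
\end{defn}

\begin{exm}\label{explicit}
The polynomial $\sum_{i=0}^m\binom{m+i}{i}t^i$ is the truncation of the series $(1-t)^{-(m+1)}$ modulo $t^{m+1}$.
Therefore
$$B=(y-x)^{m+1}\sum_{i=0}^{m}\binom{m+i}{i}x^iy^{m-i}$$
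is admissible.
\end{exm}

\begin{thm}\label{odd}
Let $B$ be admissible and let $F=F_B:=x^{m+2}z^{m-1}-B$. Then:
\begin{enumerate}
\item[{\rm (i)}] $F$ is irreducible.
\item[{\rm (ii)}] $V(F)$ is a free divisor of linear type with exponents $(m,m)$.
\end{enumerate}
\end{thm}
\demo
Let $s\leq m+1$ be the number of distinct linear factors of $B$, and let $G=\gcd(B_x,B_y)$. Then
$\deg G=2m+1-s\geq m$. As $B_y(0,y)=(2m+1)y^{2m}$, the form $G$ is not divisible by $x$.
The form $B_x$ is nonzero, because $B\neq y^{2m+1}$. It has degree $2m$ and is divisible by both $x^m$ and $G$.
It follows that $\deg G=m$ and $s=m+1$. After rescaling $G$, we can write
\begin{equation}\label{GN}
B_x=x^mG,\qquad B_y=NG,
\end{equation}
where $G,N\in\K[x,y]$ are forms of degree $m$, neither of them divisible by $x$.

(i) The $m+1$ linear factors of $B$ have multiplicities adding up to $2m+1$, so one of them is simple.
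None of them is $x$. Regard $F$ as a polynomial in $z$ over $\K[x,y]$. It is primitive, and it satisfies
Eisenstein's criterion at a simple factor of $B$.

(ii) Since $x$ divides neither $G$ nor $N$, there is a scalar $\mu\neq0$ such that
$$(m+2)N-\mu G=xM$$
for a form $M\in\K[x,y]$ of degree $m-1\geq1$. Set
$$\alpha=N+\mu xz^{m-1},\qquad \beta=-x^m,\qquad
\gamma=-\frac{z}{m-1}\bigl(M+(m+2)\mu z^{m-1}\bigr).$$
The partial derivatives of $F$ are
$$F_x=(m+2)x^{m+1}z^{m-1}-x^mG,\quad F_y=-NG,\quad F_z=(m-1)x^{m+2}z^{m-2}.$$
The terms $\pm x^mNG$ cancel in $\alpha F_x+\beta F_y$, leaving
\begin{align*}
\alpha F_x+\beta F_y&=x^{m+1}z^{m-1}\bigl((m+2)N-\mu G+(m+2)\mu xz^{m-1}\bigr)\\
&=x^{m+2}z^{m-1}\bigl(M+(m+2)\mu z^{m-1}\bigr)=-\gamma F_z.
\end{align*}
So $(\alpha,\beta,\gamma)$ is a syzygy of degree $m$.

At a common zero of its coordinates, $\beta=0$ gives $x=0$. Then $\alpha=N(0,y)=0$ gives $y=0$.
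Finally $\gamma$ reduces to a nonzero multiple of $z^m$, so $z=0$.
The syzygy is regular, and Proposition~\ref{criterion} applies with $r=m$.
\qed

\subsubsection{Counting by plane trees}
Here $\K=\C$. We use the following form of the Riemann existence theorem (\cite[Section 2.2]{LZ}).
Consider the polynomials $b(t)$ of degree $d$ with critical values in $\{0,1\}$, up to affine substitutions in $t$.
The assignment $b\mapsto b^{-1}([0,1])$ is a bijection from these onto the bicolored plane trees with $d$ edges.
The black vertices are the roots of $b$, the white vertices are the roots of $b-1$, and valencies are multiplicities.

\begin{prop}\label{catalan}
For $m\geq3$, the curves $V(F_B)$ with $B$ admissible fall into at least $\frac1{m+1}\binom{2m}{m}$ classes under
projective equivalence.
\end{prop}
\demo
Let $(c_0,\ldots,c_m)$ be a sequence of positive integers with sum $2m+1$.
Join a white vertex, the center, to $m+1$ black vertices in cyclic order. Attach $c_i-1$ white leaves to the $i$th
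black vertex. This tree has $2m+1$ edges.
Let $b$ be its polynomial, with the center placed at $t=0$. Then $b\equiv1\pmod{t^{m+1}}$ and $b$ has $m+1$
distinct roots. Hence $B=y^{2m+1}b(x/y)$ is admissible.

The center is the only white vertex that is not a leaf, so two sequences give the same tree exactly when they differ
by a cyclic rotation. The rotations act freely, because $\gcd(m+1,2m+1)=1$. There are $\binom{2m}{m}$ sequences, and
hence $\frac1{m+1}\binom{2m}{m}$ trees.

It remains to recover the tree from the curve. The point $O=(0:0:1)$ has multiplicity $m+2>d/2$ on $V(F_B)$.
By B\'ezout's theorem and irreducibility, it is the only point of this multiplicity. Its tangent cone is
$x^{m+2}$. A linear substitution carrying $F_B$ to a scalar multiple of $F_{B'}$ must therefore have the form
$$x\mapsto a_1x,\qquad y\mapsto a_2y+a_3x,\qquad z\mapsto a_4z+\ell(x,y),\qquad a_1a_2a_4\neq0.$$
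Since $m-2\geq1$, comparing the coefficients of $z^{m-2}$ gives $\ell=0$. Thus $B(a_1x,a_2y+a_3x)$ is a scalar
multiple of $B'$. Comparing the coefficients of $xy^{2m}$ gives $a_3=0$, and the coefficients of $y^{2m+1}$ then
fix the scalar. We obtain $B'(t,1)=B(a_1t/a_2,1)$, so the two trees agree.
\qed

\subsection{Even degree.}
Set
$$u=x-y,\qquad v=x+y,\qquad\text{so that}\qquad v^2=u^2+4xy.$$
The derivation $\delta=6u\,(x\partial_x-y\partial_y)$ satisfies
$$\delta(xy)=0,\qquad\delta(u)=6uv,\qquad\delta(v)=6u^2.$$
For $e\in\K$, define
$$\theta_e=\delta+\bigl(z^2+8vz+(1-e^2)u^2\bigr)\partial_z.$$
This derivation is unchanged when $x$ and $y$ are exchanged. We look for irreducible forms $F$ satisfying
\begin{equation}\label{star}
\theta_e(F)=(4z+24v)F.
\end{equation}
Comparing the highest powers of $z$ on the two sides shows that a nonzero solution has degree exactly $4$ in $z$.

\subsubsection{The initial quartic}

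\begin{lem}\label{base}
The form $F_0=z^4+8vz^3+18u^2z^2-27u^4$ is irreducible, defines a rational curve, and satisfies
{\rm (\ref{star})} with $e=2$.
\end{lem}
\demo
In the coordinates $u,v,z$, the form $F_0$ has degree one in $v$, with coprime coefficients. This gives the first two
assertions. For the last one, we have
\begin{align*}
\delta(F_0)&=48u^2z^3+216u^2vz^2-648u^4v,\\
(z^2+8vz-3u^2)\,\partial_zF_0&=4z^5+56vz^4+(192v^2+24u^2)z^3+216u^2vz^2-108u^4z.
\end{align*}
The sum of the right-hand sides is $(4z+24v)F_0$.
\qed

\subsubsection{Raising the degree}
We need two facts about $\theta_e$. The first is a normal form.

\begin{lem}\label{shear}
If $(\sigma+1)^2=e^2$, then $w=z-\sigma v$ satisfies
$$\theta_e(w)=w^2+(2\sigma+8)\,vw+4\sigma(\sigma+8)\,xy.$$
\end{lem}
\demo
Substituting $z=w+\sigma v$ gives
$$\theta_e(w)=w^2+(2\sigma+8)vw+\sigma(\sigma+8)v^2+(1-e^2-6\sigma)u^2.$$
By hypothesis, $1-e^2-6\sigma=-\sigma(\sigma+8)$. Now use $v^2-u^2=4xy$.
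\qed

\medskip

The second fact is that the cofactor determines how the curve meets the lines $x=0$ and $y=0$.

\begin{lem}\label{restriction}
Let $n\geq0$ be an integer, let $e=6n+2$, and let $F$ be an irreducible form of degree $2n+4$ satisfying {\rm (\ref{star})}. Then
$$F(0,y,z)=c\,y^{2n}\bigl(z-(e-1)y\bigr)\bigl(z+(e+1)y\bigr)^3$$
for some scalar $c\neq0$. The same holds with $x$ and $y$ exchanged.
\end{lem}
\demo
Since $x$ divides $\theta_e(x)$, there is an induced derivation $\bar\theta$ of $\K[y,z]$, given by
$$\bar\theta(y)=6y^2,\qquad\bar\theta(z)=z^2+8yz+(1-e^2)y^2.$$
The form $\bar F=F(0,y,z)$ is nonzero because $F$ is irreducible, and $\bar\theta(\bar F)=(4z+24y)\bar F$.
For any scalar $\sigma$,
$$\bar\theta(z-\sigma y)=\bigl(z+(\sigma+8)y\bigr)(z-\sigma y)+\bigl((\sigma+1)^2-e^2\bigr)y^2.$$
By Lemma~\ref{factors}, it follows that $\bar F=c\,y^a(z-(e-1)y)^i(z+(e+1)y)^j$, where
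$$6ay+i\bigl(z+(7+e)y\bigr)+j\bigl(z+(7-e)y\bigr)=4z+24y.$$
The coefficient of $z$ gives $i+j=4$, and hence $a=2n$.
The coefficient of $y$ then gives $(j-i)e=12n+4=2e$. Thus $i=1$ and $j=3$.
The last assertion follows by symmetry.
\qed

\begin{prop}\label{step}
Let $n$, $e$ and $F$ be as in Lemma~{\rm\ref{restriction}}. Set $\rho=4(e-1)(e+7)$ and $W=z+(e+7)v$. Then
$$F^+:=\frac{W^4}{xy}\,F\Bigl(x,\,y,\,(e-1)v-\frac{\rho\,xy}{W}\Bigr)$$
has the following properties.
\begin{enumerate}
\item[{\rm (i)}] $F^+$ is a form of degree $2n+6$.
\item[{\rm (ii)}] $F^+$ is irreducible, and $V(F^+)$ is birational to $V(F)$.
\item[{\rm (iii)}] $\theta_{e+6}(F^+)=(4z+24v)F^+$.
\end{enumerate}
\end{prop}
\demo
(i) Put $w=z-(e-1)v$ and write $F=\sum_{i=0}^4A_iw^{4-i}$, where $A_i\in\K[x,y]$ is a form of degree $2n+i$.
By Lemma~\ref{restriction}, $w$ divides $F$ exactly once modulo $x$, and exactly once modulo $y$.
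This means that $xy$ divides $A_4$, while neither $x$ nor $y$ divides $A_3$. Therefore
\begin{equation}\label{expansion}
F^+=\frac{A_4}{xy}\,W^4+\sum_{i=0}^3(-\rho)^{4-i}(xy)^{3-i}A_i\,W^i
\end{equation}
is a form of degree $2n+6$.

(ii) Let $L=\K(x,y)$. By Gauss's lemma, $F$ is irreducible of degree $4$ in $L[w]$.
Note that $\rho\neq0$. Up to rescaling the variable and multiplying by an element of $L^*$, the polynomial
$F^+\in L[W]$ is the reciprocal polynomial of $F$. Hence it is irreducible in $L[W]$.

Suppose that an irreducible element of $\K[x,y]$ divides all the coefficients in (\ref{expansion}).
It divides the coefficient $-\rho A_3$ of $W^3$, so it is not a multiple of $x$ or $y$. It then divides every $A_i$,
which contradicts the irreducibility of $F$. Thus $F^+$ is primitive, and so it is irreducible in $R$.
Finally, $F$ and $F^+$ define the same quartic extension of $L$, by a substitution that preserves degrees. Hence the two
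curves are birational.

(iii) Let $\lambda=2e+6$. Apply Lemma~\ref{shear} to $\theta_e$ with $\sigma=e-1$, and to $\theta_{e+6}$ with
$\sigma=-(e+7)$. This gives
$$\theta_e(w)=w^2+\lambda vw+\rho xy,\qquad\theta_{e+6}(W)=W^2-\lambda vW+\rho xy.$$
Let $\varphi$ be the $L$-automorphism of $L(z)$ that sends $w$ to $\widetilde w:=-\rho xy/W$. Then
$F^+=W^4\varphi(F)/xy$. The second formula above can be written as
$$\frac{\theta_{e+6}(W)}{W}=W-\lambda v-\widetilde w.$$
Since $\theta_{e+6}(xy)=0$, we deduce that
$$\theta_{e+6}(\widetilde w)=-\widetilde w\,(W-\lambda v-\widetilde w)
=\widetilde w^{\,2}+\lambda v\widetilde w+\rho xy=\varphi(\theta_e(w)).$$
Both $\theta_e$ and $\theta_{e+6}$ restrict to $\delta$ on $L$. It follows that
$\theta_{e+6}\circ\varphi=\varphi\circ\theta_e$. Taking the logarithmic derivative of $F^+$, we get
\begin{align*}
\frac{\theta_{e+6}(F^+)}{F^+}&=4(W-\lambda v-\widetilde w)+\varphi(4z+24v)\\
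&=4(W-\lambda v-\widetilde w)+4\widetilde w+(4e+20)v\\
&=4W-(4e+4)v=4z+24v,
\end{align*}
as required.
\qed

\subsubsection{Freeness}
With $e=6n+2$, one has $e-1=6n+1$ and $e+7=6n+9$. So the recursion in the Main Theorem is $F_{n+1}=F_n^+$.

\begin{thm}\label{even}
For every $n\geq1$, the form $F_n$ is irreducible of degree $d=2n+4$ and has integer coefficients.
The curve $V(F_n)$ is rational, and it is a free divisor of linear type with exponents $(2,d-3)$.
\end{thm}
\demo
By Lemma~\ref{base}, Proposition~\ref{step} and induction, $F_n$ is an irreducible form of degree $d$ that defines a
rational curve and satisfies (\ref{star}) with $e=6n+2$. Its coefficients are integers by (\ref{expansion}).

Put $\kappa=4z+24v$. The syzygy (\ref{syz}) has coordinates
$$\alpha=x(6du-\kappa),\qquad\beta=-y(6du+\kappa),\qquad
\gamma=d\bigl(z^2+8vz+(1-e^2)u^2\bigr)-z\kappa.$$
We check that $\gamma\neq0$ at every point of $\PP^2$ where $\alpha=\beta=0$.

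\begin{itemize}
\item Suppose $x=y=0$. Then $\gamma=(d-4)z^2$, which is nonzero because $n\geq1$.
\item Suppose $x=0$ and $y=1$. Then $\beta=0$ gives $\kappa=6d$, that is, $z=3n$. Hence
$$\gamma=d\bigl((z+1)^2-e^2\bigr)=-3d\,(3n+1)^2\neq0.$$
The case $y=0$, $x=1$ is symmetric.
\item Suppose $xy\neq0$. Then $u=\kappa=0$, so the point is $(1:1:-12)$. There $\gamma=-48d\neq0$.
\end{itemize}
The syzygy is therefore regular, and Proposition~\ref{criterion} applies with $r=2$.
\qed

\medskip

Together with Proposition~\ref{low}, Example~\ref{explicit}, Theorem~\ref{odd} and Proposition~\ref{catalan}, this
completes the proof of the Main Theorem.

\begin{rmk}
We explain where $\theta_e$ comes from; this is not used in the proofs.
It is a quadratic vector field of the kind introduced by Halphen (see \cite{Gu}). With respect to the pencil of lines
through $(0:0:1)$, it defines a Riccati equation with poles on $x=0$, $y=0$ and $x=y$.
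For $e=6n+2$, the associated hypergeometric equation has exponent differences
$(n+\frac13,\,n+\frac13,\,\frac43)$, which is a tetrahedral case of Schwarz's list (\cite{Sc}).
The four sheets of $V(F_n)$ over the pencil correspond to the vertices of the tetrahedron, and $F\mapsto F^+$ is a
contiguity transformation.

Quadratic vector fields with invariant curves of unbounded degree are familiar from work on the Poincar\'e problem;
see \cite{CL, LN}, the former of which also uses hypergeometric equations.
The additional feature needed here is that one irreducible invariant curve passes through all the zeros of the
vector field.
\end{rmk}

\subsection{Examples and questions.}
In this part $\K=\C$.

\begin{exm}
For $m=2$, Example~\ref{explicit} gives the quintic
$$x^4z-y^5+10x^3y^2-15x^4y+6x^5.$$
After exchanging $x$ and $y$, this is a member of the family in \cite[Proposition 2.2]{ST}.
That family keeps $z$ to the first power as the degree grows, whereas in Theorem~\ref{odd} the power of $z$ grows with the
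degree.

For $m\geq3$, the singular points of $V(F_B)$ are $(0:0:1)$ and the multiple roots of $B$ on the line $z=0$.
A root of multiplicity $c$ gives the singularity $z^{m-1}=t^c$. For $m=3$ there are five trees.
Away from $(0:0:1)$, one of the five septics has a tacnode, one has three nodes, and three have a node and a cusp.
The first of them is
$$x^5z^2-(y-x)^4(y^3+4xy^2+10x^2y+20x^3).$$
\end{exm}

\begin{exm}
With $p=xy$ and $W=z+9v$, formula (\ref{expansion}) gives
\begin{align*}
\tfrac1{144}F_1={}&(v^2-3p)W^4-4v(4v^2-9p)W^3+216p(2v^2-3p)W^2\\
&-3888p^2vW+11664p^3.
\end{align*}

The singularities of $V(F_n)$, for $n\geq1$, can be read off from the vector field. They lie among its seven
zeros in $\PP^2$, which are $O=(0:0:1)$ and two further points on each of the lines $x=0$, $y=0$ and $x=y$.
The restrictions of $F_n$ to the first two lines are given by Lemma~\ref{restriction}. The same argument shows that
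$F_n(x,x,z)$ is a nonzero multiple of $x^{2n}z^3(z+16x)$.

The curve is smooth at the three points given by the simple factors. At $O$ the linear part of the vector field is
scalar. At the three points given by the cubed factors, the ratios of its eigenvalues are $\frac{3n+1}3$,
$\frac{3n+1}3$ and $\frac43$. By Poincar\'e's theorem, the vector field is linearizable at these four points.
It follows that $V(F_n)$ has an ordinary point of multiplicity $2n$, two cusps $t^3=s^{3n+1}$, and one cusp $t^3=s^4$.
Their Milnor numbers add up to
$$(2n-1)^2+12n+6=(d-1)^2-2(d-3),$$
in agreement with Theorem~\ref{even}.
For $n=1$ one gets a maximizing sextic with singularities $3E_6+A_1$, whose freeness also follows from \cite{DP}.
\end{exm}

The curves $V(F_n)$ have the same exponents as those of \cite[Proposition 2.2]{ST}. So in even degree the graded
Betti numbers of the gradient ideal do not detect the linear type property, even among irreducible free curves.
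Our methods leave open which exponents are possible.

\begin{quest}
Which pairs $(d_1,d_2)$ are the exponents of an irreducible free divisor of linear type in $\PP^2$?
In particular, does $(2,d-3)$ occur for some odd $d\geq7$?
\end{quest}

The constructions above are specific to the plane, and we have no counterpart in higher dimension.

\begin{quest}
For fixed $N\geq3$, does $\PP^N$ contain irreducible free divisors of linear type, other than cones, of
arbitrarily large degree?
\end{quest}

\end{document}
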